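\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CA}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\hmu}{\hat\mu}
\newcommand{\nua}{\nu_{\mathrm{alg}}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\Amax}{A_{\max}}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\newcommand{\TSp}{\widetilde{\Sp}}

\begin{document}

\title[Hyperbolic and locally maximal Reeb orbits]{Hyperbolic and
  Locally Maximal Closed Reeb Orbits: A Short Proof}
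\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  \c Cineli, Ginzburg, G\"urel and Mazzucchelli proved that, under a
  weak form of dynamical convexity, a Reeb flow on the standard contact
  sphere with a hyperbolic closed orbit has infinitely many simple closed
  orbits, and that non-degenerate dynamically convex Reeb
  pseudo-rotations have no locally maximal closed orbits. We give a short
  proof of one statement containing both theorems. It uses only the basic
  properties of Hamiltonian Floer homology and of the Conley--Zehnder
  index. The main simplification is in the crossing energy bound, which
  we derive from a linear differential inequality for the value of the
  Hamiltonian along a Floer cylinder.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A closed orbit of a flow is \emph{locally maximal} if some neighborhood
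of it contains no other complete trajectory. Hyperbolic orbits are the
basic examples. In symplectic dynamics, one such orbit can force the
existence of infinitely many closed orbits. For the two-sphere this goes
back to Le Calvez and Yoccoz, \cite{LCY}. For Hamiltonian diffeomorphisms
of complex projective spaces, results of this kind are due to Ginzburg
and G\"urel, \cite{GG14,GG18}. Their method rests on a \emph{crossing
energy} bound: a Floer cylinder needs a definite amount of energy to
leave a neighborhood of the orbit, however many times the orbit is
iterated.

\c Cineli, Ginzburg, G\"urel and Mazzucchelli carried this method over to
Reeb flows on $S^{2n-1}$ in \cite{CGGM}. The Reeb case is harder, because
the Hamiltonians used to study a Reeb flow slow it down to a halt, and
one has to keep Floer cylinders away from the region where this happens.
The later works known to us quote or adapt their solution of this
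problem; see \cite{CGGM2,DQ,Fe}. The purpose of this paper is to give a
considerably shorter proof of the two main theorems of \cite{CGGM}. No
result of that paper is used.

\subsection{Main results}
Let $\alpha$ be a contact form supporting the standard contact structure
on $S^{2n-1}$, $n\geq 2$. Closed orbits are not assumed to be simple
unless we say so. For a closed Reeb orbit $x$, we write $T(x)$ for the
period, $\hmu(x)$ for the mean index and $\mu_\pm(x)$ for the upper and
lower Conley--Zehnder indices. We let $2\nua(x)$ be the algebraic
multiplicity of $1$ as an eigenvalue of the linearized return map. The
flow is \emph{dynamically convex} if $\mu_-(x)\geq n+1$ for all $x$.

\begin{TheoremX}[{\cite[Thm.\ A]{CGGM}}]
  \label{thm:A}
  Suppose that $\mu_-(x)\geq\max\{3,\,2+\nua(x)\}$ for every closed orbit
  $x$ with $\hmu(x)>0$. If there is a hyperbolic closed orbit with
  positive mean index, then there are infinitely many simple closed
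  orbits.
\end{TheoremX}

\begin{TheoremX}[{\cite[Thm.\ B]{CGGM}}]
  \label{thm:B}
  A non-degenerate dynamically convex Reeb flow with finitely many simple
  closed orbits has no locally maximal closed orbit.
\end{TheoremX}

(For $n=1$ the hypotheses of Theorem \ref{thm:A} cannot be met.) We
obtain both theorems from the following one.

\begin{TheoremX}
  \label{thm:C}
  Let $z$ be a locally maximal simple closed orbit with $\hmu(z)>0$, all
  of whose iterates are non-degenerate. Let $2e$ be the number of
  eigenvalues of its linearized return map on the unit circle, counted
  with algebraic multiplicity. Suppose that
  \begin{equation}
    \label{eq:hyp}
    \mu_-(x)\geq\max\{3,\ 2+e,\ 2+\nua(x)\}
  \end{equation}
  for every closed orbit $x$ with $\hmu(x)>0$. Then there are infinitely
  many simple closed orbits with positive mean index.
\end{TheoremX}

For a hyperbolic orbit $e=0$, and we get Theorem \ref{thm:A}. Since $e$
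and $\nua(x)$ never exceed $n-1$, dynamical convexity implies
\eqref{eq:hyp}. It also implies that $\hmu(z)\geq\mu_-(z)-(n-1)>0$, and we
get Theorem \ref{thm:B}. The extension of Theorem \ref{thm:B} in which
only the iterates of $z$ have to be non-degenerate is due to Duan and Qi,
\cite{DQ}. They also relax the index condition of Theorem \ref{thm:A} for
totally degenerate orbits, a refinement which we do not address.

\subsection{About the proofs}
We keep the plan of \cite{CGGM}, which plays a crossing energy bound and
a vanishing theorem against the recurrence of indices. Each of these
three ingredients, and the argument combining them, is replaced by a
simpler one.

\emph{Crossing energy.} In \cite{CGGM}, Floer cylinders are confined to a
thin shell by an argument involving a sign condition on the third
derivative of the Hamiltonian, the monotonicity lemma for holomorphic
curves, Bourgeois--Oancea monotonicity and a quantitative gradient
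estimate. We use none of these. Instead, we observe that the Hamiltonian
composed with a Floer cylinder satisfies a scalar elliptic equation on the
whole cylinder, and that integrating this equation gives an inequality of
the form $D'\geq\kappa D-\mathrm{const}\cdot E(u)$ for a bounded function
$D$. One compactness argument then finishes the proof. The idea of
averaging over the circle comes from \cite{BO}, \cite[Lemma 2.3]{CO} and
\cite[Sec.\ 6.2]{CGGM}; the last of these obtains an integral bound
similar to our Lemma \ref{lem:level} under the third derivative condition.

\emph{Vanishing.} The proof in \cite{CGGM} goes through symplectic
homology, the pair-of-pants product and a comparison of the action
filtrations of Hamiltonians with different slopes. We work with one
Hamiltonian and displace a ball. This device goes back to Hofer,
\cite{Ho}; see \cite{Ka,GS} for its use in symplectic homology. The
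counterpart of our statement for symplectic homology is due to Irie; see
\cite[Prop.\ 3.5]{GS}.

\emph{Index recurrence.} We need only a weak form of the common index
jump theorem of Long and Zhu, \cite{LZ}, or of the index recurrence
theorem, \cite{GG20}; cf.\ also \cite{CGG}. We derive it from the Jordan
decomposition. The trick of reversing a recurrence, which lets us treat
the two theorems together, is borrowed from this literature; it is used
for the same purpose in \cite{DQ}.

Finally, the whole Floer theoretic input is collected in one statement
about Reeb orbits, Proposition \ref{prop:neighbor}, which involves no
finiteness or convexity assumptions. Its proof needs neither Morse--Bott
complexes nor spectral sequences, and Theorem \ref{thm:C} follows from it
by comparing two pairs of inequalities.

Sections \ref{sec:conv} and \ref{sec:prelim} fix the notation and list
the standard facts we use. The three ingredients are presented in Section
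\ref{sec:back} and combined in Section \ref{sec:proof}. The crossing
energy bound is proved in Section \ref{sec:cross}.

\section{Conventions and notation}
\label{sec:conv}

\subsection{The Hamiltonian and the action functional}
Our signs are those of \cite{CGGM}. We realize the contact sphere as the
boundary $M$ of a star-shaped domain in $\R^{2n}$. Thus
$\R^{2n}\setminus\{0\}=M\times(0,\infty)$, the radial Liouville form is
$\lambda=r\alpha$, and $\omega=d\lambda$. Hamiltonian vector fields are
defined by $\omega(X_G,\cdot)=-dG$, and a loop $\gamma$ parametrized by
$S^1_k=\R/k\Z$, $k\in\N$, has action
$$
\CA_G(\gamma)=\int_\gamma\lambda-\int_0^kG_t(\gamma(t))\,dt .
$$

From now on $z$ is a locally maximal simple closed Reeb orbit of period
$T$. The periods of closed Reeb orbits form a set of measure zero, so we
can pick $a>T$ such that no $ka$, $k\in\N$, is a period. Fix $\rmax>1$
and a smooth function $h$ with
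$$
h=0\text{ on }[0,1],\qquad h''>0\text{ on }(1,\rmax),\qquad
h'=a\text{ on }[\rmax,\infty),
$$
and set $H=h(r)$ and $W=\{r\leq\rmax\}$. On the level $M\times\{r\}$ the
flow $\varphi_H^t$ of $H$ is the Reeb flow run with speed $h'(r)$. The
function
$$
A(r):=\lambda(X_H)-H=rh'(r)-h(r)
$$
satisfies $A'=rh''$. It vanishes on $[0,1]$, strictly increases on
$[1,\rmax]$ and equals a constant $\Amax$ afterwards. Define $r_*$ by
$h'(r_*)=T$ and put $A_*=A(r_*)$, so that $0<A_*<\Amax$.

The $k$-periodic orbits of $H$ are the points of $\{r\leq1\}$, with zero
action, and the lifts $\ty$ of closed Reeb orbits $y$ with $T(y)<ka$. We
do not distinguish between time shifts of a lift. The lift $\ty$ lies on
the level where $kh'(r)=T(y)$ and has action $kA(r)$. In particular, the
lift $\tz^k$ of the iterate $z^k$ lies on the level $r_*$ and has action
$kA_*$. Integrating $h''\leq A'\leq\rmax h''$, we find
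\begin{equation}
  \label{eq:period}
  |T(y)-kT|\leq|\CA_H(\ty)-kA_*|\leq\rmax|T(y)-kT| .
\end{equation}

Choose a closed tubular neighborhood $V\subset M$ of $z$ containing no
other complete Reeb trajectory, choose $1<r_1<r_*<r_2<\rmax$, and set
$$
U=V\times[r_1,r_2].
$$
Every $k$-periodic orbit of $H$ in $U$ is a lift of an iterate of $z$.
Since $z$ generates $\pi_1(V)\cong\Z$, the only one homotopic to $\tz^k$
within $U$ is $\tz^k$ itself.

\subsection{Conley--Zehnder index}
\label{sec:CZ}
The index $\mu$ is normalized so that the flow of a small positive
definite quadratic form on $\R^{2m}$ has index $m$. Its upper and lower
semi-continuous extensions to $\TSp(2m)$ are $\mu_\pm$. The mean index
$\hmu$ is continuous and homogeneous. For $\Phi\in\TSp(2m)$ the
differences
$$
\delta_\pm(P):=\mu_\pm(\Phi)-\hmu(\Phi)
$$
depend only on the end-point $P\in\Sp(2m)$. We use the following standard
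properties; see \cite{SZ}, \cite[Thm.\ 6.1.8]{Lo} and
\cite[Sec.\ 4]{GG20}.
\begin{itemize}
\item[(I1)] The functions $\delta_\pm$ are conjugation invariant and
  additive under direct sums. They vanish on hyperbolic maps, and
  $|\delta_\pm|\leq m$ and $\delta_+(P^{-1})=-\delta_-(P)$.
\item[(I2)] $\delta_+(P)-\delta_-(P)=\dim\ker(P-\Id)$.
\item[(I3)] The mean index is constant along any path in $\TSp(2m)$ on
  which the spectrum of the end-point is constant.
\end{itemize}
On non-degenerate maps we write $\delta=\delta_\pm$; this function is
continuous. By (I2) and semi-continuity, the integers $\mu_\pm$ are
constant along paths on which $\dim\ker(P-\Id)$ is constant. Hence
\emph{$\delta_\pm$ are constant along any path on which both the spectrum
and $\dim\ker(P-\Id)$ are constant}. For closed Reeb orbits, $m=n-1$.

\section{Preliminaries}
\label{sec:prelim}
This section contains all the Floer theory that we take for granted.
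General references are \cite{FH,Sa,Vi}.

\subsection{Floer equation}
Fix an $\omega$-compatible almost complex structure $J$ on $\R^{2n}$ with
$dr\circ J=-\lambda$ on $\{r\geq1\}$. By \emph{Floer data} we mean a pair
$(G,J')$ of a Hamiltonian and a compatible almost complex structure, both
$k$-periodic in time, which agrees with $(H,J)$ outside a compact set. A
\emph{Floer cylinder} is a solution $u\colon\R\times S^1_k\to\R^{2n}$ of
\begin{equation}
  \label{eq:floer}
  \p_su=J'\big(\p_tu-X_G(u)\big)
\end{equation}
with bounded image and finite energy $E(u)=\iint\|\p_su\|^2\,ds\,dt$. We
call the loops $u_s=u(s,\cdot)$ its \emph{slices}. The function
$s\mapsto\CA_G(u_s)$ is non-increasing, and its total drop is $E(u)$. If
the data agree with $(H,J)$ outside $W$, all Floer cylinders lie in $W$
by the maximum principle. Since $\omega$ is exact, there is no bubbling,
and compactness takes the following form.
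\begin{itemize}
\item[(F1)] Consider a sequence of solutions of \eqref{eq:floer}, viewed
  as maps of $\R^2$, for a $C^\infty$-convergent sequence of data. If the
  images lie in one compact set and the energies are uniformly bounded on
  each bounded subset of $\R^2$, then a subsequence converges in
  $C^\infty_{\mathrm{loc}}$ to a solution for the limit data.
\end{itemize}
In particular, for a Floer cylinder $u$ and any sequence
$s_i\to\pm\infty$, a subsequence of $u(s+s_i,t)$ converges to a
$k$-periodic orbit.

\subsection{Filtered and local Floer homology}
Any Floer data can be made regular (non-degenerate and transverse) by a
$C^\infty$-small compactly supported perturbation. For regular data and a
half-open interval $I=(b_1,b_2]$, the complex $\CF^I(G)$ is generated over
$\Z_2$ by the $k$-periodic orbits with action in $I$ and graded by $\mu$.
Its differential counts Floer cylinders, and its homology is $\HF^I(G)$.
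Continuation maps give the following.
\begin{itemize}
\item[(F2)] If $\int_0^k\max|G_t-G'_t|\,dt\leq C/2$, then the natural map
  $\HF^I(G)\to\HF^{I+C}(G)$ factors through $\HF^{I+C/2}(G')$.
\end{itemize}
For a fixed $k$, let $(H_i,J_i)\to(H,J)$ be regular data agreeing with
$(H,J)$ outside $W$. Any sequence of $k$-periodic orbits $\gamma_i$ of
$H_i$ has a subsequence converging to a $k$-periodic orbit of $H$. Along
$\ty$, the linearized flow of $H$ is the direct sum of the linearized
Reeb flow and a shear with $\mu_-=0$ and $\mu_+=1$. This gives the first
of our last two facts. The second is \cite[Prop.\ 2.2]{CFHW}.
\begin{itemize}
\item[(F3)] If $\gamma_i\to\ty$, then
  $\mu_-(y)\leq\mu(\gamma_i)\leq\mu_+(y)+1$ for large $i$.
\item[(F4)] Let $z^k$ be non-degenerate. For large $i$, the orbits of
  $H_i$ close to $\tz^k$, with the terms of the Floer differential
  between them, form a complex. Its homology, the local Floer homology,
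  is $\Z_2$ in each of the degrees $\mu(z^k)$ and $\mu(z^k)+1$.
\end{itemize}

\section{Three ingredients}
\label{sec:back}

\subsection{Crossing energy}
The first result is proved in Section \ref{sec:cross}.

\begin{Theorem}
  \label{thm:CE}
  There is $\sigma>0$, independent of $k$, with the following property.
  Let $u\colon\R\times S^1_k\to\R^{2n}$ be a Floer cylinder for $(H,J)$
  such that $|\CA_H(u_s)-kA_*|\leq\sigma$ for all $s$. Then every slice
  of $u$ contained in $U$ is disjoint from $\p U$.
\end{Theorem}

\subsection{Vanishing}

\begin{Theorem}
  \label{thm:vanishing}
  There is $C>0$ such that, for all large $k$ and all regular
  $k$-periodic data $(H',J')$ with $\int_0^k\max|H'_t-H|\,dt\leq1$, the
  natural map $\HF^I(H')\to\HF^{I+C}(H')$ is zero whenever
  $I\subset(-\infty,\,kA_*+1]$.
\end{Theorem}

\begin{proof}
  Let $L$ be a Hamiltonian with compact support in
  $(0,1)\times\R^{2n}$ whose time-one map displaces $W$, and set
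  $K_t=L_t\circ\varphi_H^{-t}$. The time-one map of $H+K$ is
  $\varphi_H^1\circ\varphi_L^1$, and it displaces $W$ too. For $k\geq2$,
  let $G$ be the $k$-periodic Hamiltonian equal to $H+K$ for $t\in[0,1]$
  and to $H$ for $t\in[1,k]$.

  Along a $k$-periodic orbit $\gamma$ of $G$, the function $r$ is
  constant for $t\in[1,k]$. The points $\gamma(1)$ and
  $\gamma(k)=\gamma(0)$ cannot both lie in $W$, so this constant exceeds
  $\rmax$. Therefore, as $A\geq0$,
  $$
  \CA_G(\gamma)=\int_0^kA\big(r(\gamma)\big)\,dt
  +\int_0^1\big(\lambda(X_K)-K\big)(\gamma)\,dt\geq(k-1)\Amax-c,
  $$
  where $c=\max|\lambda(X_K)-K|$. Put $C=2\max|K|+4$. Since $\Amax>A_*$,
  for large $k$ all these actions exceed $kA_*+C/2+2$. A sufficiently
  small regular perturbation $G'$ of $G$ then has $\CF^{I+C/2}(G')=0$ and
  $\int_0^k\max|H'_t-G'_t|\,dt\leq C/2$. Now apply (F2).
\end{proof}

\subsection{Index recurrence}
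By the Jordan decomposition, any $P\in\Sp(2m)$ has the form
$P_{\mathrm{hyp}}\oplus S\exp N$. Here $P_{\mathrm{hyp}}$ is hyperbolic,
$S$ is symplectic and semisimple with eigenvalues on the unit circle, and
$N$ is nilpotent, infinitesimally symplectic and commutes with $S$. The
path $t\mapsto S^j\exp(tN)$ has constant spectrum, and hence
\begin{equation}
  \label{eq:semisimple}
  \delta(P^j)=\delta(S^j)\quad\text{whenever $P^j$ is non-degenerate.}
\end{equation}

\begin{Theorem}
  \label{thm:IR}
  Let $\Phi\in\TSp(2m)$ have end-point $P$, and let $j\to\infty$ along a
  sequence such that $S^j\to\Id$. Then, for each fixed $\ell\in\N$,
  \begin{align*}
    \mu_-(\Phi^{j+\ell})&=j\hmu(\Phi)+\mu_-(\Phi^\ell)+o(1),\\
    \mu_+(\Phi^{j-\ell})&\leq j\hmu(\Phi)-\mu_-(\Phi^\ell)
                          +\nua(\Phi^\ell)+o(1).
  \end{align*}
\end{Theorem}

\begin{proof}
  We have to show that
  $$
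  \delta_-(P^{j+\ell})\to\delta_-(P^\ell)\quad\text{and}\quad
  \limsup\delta_+(P^{j-\ell})\leq\nua(P^\ell)-\delta_-(P^\ell).
  $$
  By additivity, we may assume that $P^\ell$ is either non-degenerate or
  unipotent. In the first case, \eqref{eq:semisimple} and (I1) give
  $\delta(P^{j\pm\ell})=\delta(S^{j\pm\ell})\to\delta(S^{\pm\ell})
  =\pm\delta(P^\ell)$.

  In the second case $S^\ell=\Id$, and so $S^j=\Id$ for large $j$ in our
  sequence. Thus $P^\ell$, $P^{j+\ell}$ and $P^{j-\ell}$ all lie on the
  path $\exp(tN)$, $t>0$, along which the spectrum and
  $\ker(\exp(tN)-\Id)=\ker N$ are constant. It follows that
  $$
  \delta_-(P^{j+\ell})=\delta_-(P^\ell)\quad\text{and}\quad
  \delta_+(P^{j-\ell})=\delta_+(P^\ell)\leq m=\nua(P^\ell).
  $$
  It remains to see that $\delta_-(P^\ell)\leq0$. A unipotent symplectic
  map preserves a Lagrangian subspace: take a fixed vector $v$, pass to
  $v^\omega/\R v$ and use induction. Compose $P^\ell$ with the map which
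  multiplies this subspace by $1+\epsilon$ and a Lagrangian complement by
  $(1+\epsilon)^{-1}$. The result is hyperbolic for $\epsilon>0$, so
  $\delta_-(P^\ell)\leq0$ by (I1) and lower semi-continuity.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proof}

\subsection{Neighbors of a locally maximal orbit}

\begin{Proposition}
  \label{prop:neighbor}
  For every large $k$ such that $z^k$ is non-degenerate, and for each
  $q\in\{\mu(z^k),\,\mu(z^k)+1\}$, there is a closed Reeb orbit $y$ with
  $$
  \sigma/\rmax\leq|T(y)-kT|\leq C+1,\qquad
  \mu_-(y)\leq q+1,\qquad\mu_+(y)\geq q-2 .
  $$
\end{Proposition}

\begin{proof}
  Fix $k$ and $q$, and take $(H_i,J_i)\to(H,J)$ as in Section
  \ref{sec:prelim}, with $i$ large. Call a $k$-periodic orbit of $H_i$
  \emph{local} if it lies in $U$ and is homotopic there to $\tz^k$. Since
  $\tz^k$ is the only such orbit of $H$, the local orbits are exactly
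  those close to $\tz^k$. Their actions tend to $kA_*$, and so lie in
  both $I=(kA_*-C-1,\,kA_*+1]$ and $I+C$.

  By (F4), the local complex contains a cycle $w$ of degree $q$ which is
  not a boundary. By Theorem \ref{thm:vanishing}, either $w$ is not a
  cycle in $\CF^I(H_i)$ or it is a boundary in $\CF^{I+C}(H_i)$. In
  either case, some Floer cylinder $u_i$ connects a local orbit to a
  non-local orbit $\gamma_i$ of degree $q\pm1$ with action in
  $I\cup(I+C)$.

  We claim that $E(u_i)>\sigma$ for large $i$. The slices of $u_i$ near
  its local end lie in the interior of $U$, but $u_i$ is not contained in
  $U$ because $\gamma_i$ is not local. So some slice lies in $U$ and
  meets $\p U$, and after a shift it is the slice $s=0$. If
  $E(u_i)\leq\sigma$ for infinitely many $i$, then (F1) produces a limit
  Floer cylinder for $(H,J)$. All its slices have action within $\sigma$
  of $kA_*$, and its slice $s=0$ lies in $U$ and meets $\p U$. This
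  contradicts Theorem \ref{thm:CE}.

  Hence a subsequence of $\gamma_i$ converges to an orbit of $H$ whose
  action differs from $kA_*$ by at least $\sigma$ and at most $C+1$. When
  $k$ is large this action is positive, so the limit is a lift $\ty$. The
  required inequalities follow from \eqref{eq:period} and (F3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Suppose that only finitely many simple closed orbits $x$ have
$\hmu(x)>0$. Denote by $S_x$ the map $S$ associated with the linearized
return map of $x$.

\smallskip\noindent\emph{Step 1: the choice of $k$.}
For each of these orbits $x$, take the number $T/T(x)$ and the numbers
$\theta T/T(x)$, where $\theta\in[0,1)$ and
$\exp(2\pi\sqrt{-1}\,\theta)$ is an eigenvalue of $S_x$. Modulo $1$, these
finitely many numbers are the coordinates of a point $g$ in a torus. By
Dirichlet's theorem, there is a sequence $k=k_i\to\infty$ with $kg\to0$.
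Along any such sequence, the integer $j=j(x,k)$ nearest to $kT/T(x)$
satisfies
\begin{equation}
  \label{eq:recur}
  jT(x)-kT\to0\quad\text{and}\quad S_x^j\to\Id .
\end{equation}
In particular, $S_z^k\to\Id$.

We may assume that $\delta(S_z^k)\geq0$ throughout the sequence. Indeed,
if $\delta(S_z^{k_i})<0$, then $\delta(S_z^{-k_i})>0$, and we replace
$k_i$ by $k_{i'}-k_i$ with $i'>i$ so large that $k_{i'}-k_i>k_i$ and
$\delta(S_z^{k_{i'}-k_i})>0$. The new sequence still satisfies $kg\to0$.

Set $d=k\hmu(z)$ and $p=\max\{3,\,2+e\}$. By \eqref{eq:semisimple} and
(I1), we now have $0\leq\mu(z^k)-d\leq e$. Let $q=\mu(z^k)$ if
$\mu(z^k)-d\geq1/2$, and $q=\mu(z^k)+1$ otherwise. Then
$1/2\leq q-d\leq p-3/2$. Thus, for each large $k$ in the sequence,
Proposition \ref{prop:neighbor} provides a closed orbit $y$ with
\begin{gather}
  \sigma/\rmax\leq|T(y)-kT|\leq C+1,\label{eq:y-period}\\
  \mu_-(y)\leq d+p-1/2\quad\text{and}\quad\mu_+(y)\geq d-3/2 .
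  \label{eq:y-index}
\end{gather}

\smallskip\noindent\emph{Step 2: the contradiction.}
By \eqref{eq:y-index} and (I1), the difference $\hmu(y)-d$ is bounded as
$k\to\infty$. In particular, $\hmu(y)>0$ for large $k$. Passing to a
subsequence, we may assume that all the orbits $y$ are iterates of one
simple orbit $x$ with $\hmu(x)>0$. Let $j=j(x,k)$. By \eqref{eq:recur}
and \eqref{eq:y-period}, the order of iteration of $y$ differs from $j$
by a bounded amount, which is non-zero for large $k$. After passing to a
subsequence again, $y=x^{j\pm\ell}$ with a fixed sign and a fixed
$\ell\in\N$.

Both $jT(x)-kT$ and $j\hmu(x)-k\hmu(z)$ are bounded, which forces
$\hmu(x)/T(x)=\hmu(z)/T$. So \eqref{eq:recur} gives $j\hmu(x)=d+o(1)$.
Now Theorem \ref{thm:IR} and the hypothesis \eqref{eq:hyp} for $x^\ell$
yield
$$
\mu_-(x^{j+\ell})\geq d+p+o(1)\quad\text{and}\quad
\mu_+(x^{j-\ell})\leq d-2+o(1).
$$
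With either sign, this contradicts \eqref{eq:y-index}. \qed

\section{Proof of the crossing energy theorem}
\label{sec:cross}

\subsection{The Hamiltonian along a Floer cylinder}
The next lemma shows that $H$ is nearly constant on every slice of a
cylinder of small energy. Note that the integral in it is not divided
by~$k$.

\begin{Lemma}
  \label{lem:level}
  There is $b>0$, independent of $k$, with the following property. Let
  $u$ be a Floer cylinder for $(H,J)$ with $\CA_H(u_s)\to kA(\rho)$ as
  $s\to-\infty$, where $\rho\in[r_1,r_2]$. Then $H\circ u\leq h(\rho)$
  and, for all $s$,
  $$
  D(s):=\int_0^k\big(h(\rho)-H(u(s,t))\big)\,dt\leq bE(u).
  $$
\end{Lemma}

\begin{proof}
  Write $r$ for $r\circ u$, and let $f=H\circ u=h(r)$. Where $r>1$, the
  Floer equation and the identity $dr\circ J=-\lambda$ give
  $$
  \p_sr=-\lambda(\p_tu)+rh'(r),\qquad\p_tr=\lambda(\p_su),\qquad
  \omega(\p_su,\p_tu)=\p_sf-\|\p_su\|^2 .
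  $$
  Therefore,
  $\Delta r=-\omega(\p_su,\p_tu)+\p_s\big(rh'(r)\big)
  =\|\p_su\|^2+rh''(r)\,\p_sr$, and
  \begin{equation}
    \label{eq:pde}
    \Delta f-rh''(r)\,\p_sf=h'(r)\|\p_su\|^2
    +h''(r)\big(dr(\p_su)^2+\lambda(\p_su)^2\big).
  \end{equation}
  This equation holds on the entire cylinder, as both sides vanish where
  $r\leq1$. Its right-hand side lies between $0$ and $b_0\|\p_su\|^2$,
  where $b_0$ depends only on $H$ and $J$.

  The limit orbits of $u$ at $-\infty$ have action $kA(\rho)$, and so lie
  on the level $\rho$. Thus $r\to\rho$ and $\p_sf\to0$ as $s\to-\infty$,
  uniformly in $t$. The limit orbits at $+\infty$ have action at most
  $kA(\rho)$, and so lie in $\{r\leq\rho\}$. The maximum principle for
  \eqref{eq:pde} now gives $f\leq h(\rho)$, i.e., $r\leq\rho$.

  Let $B$ be a primitive of $rh'(r)h''(r)$. The second term in
  \eqref{eq:pde} is then $-\p_sB(r)$, and integration over
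  $(-\infty,s]\times S^1_k$ yields
  \begin{equation}
    \label{eq:integrated}
    -D'(s)+\int_0^k\big(B(\rho)-B(r(s,t))\big)\,dt\leq b_0E(u).
  \end{equation}
  The function $(B(\rho)-B(r))/(h(\rho)-h(r))$ of two real variables is
  positive for $0\leq r<\rho$ and $\rho\in[r_1,r_2]$, and it extends
  continuously to $r=\rho$ with value $\rho h''(\rho)>0$. Hence it is
  bounded from below by some $\kappa>0$, and \eqref{eq:integrated} gives
  $$
  D'\geq\kappa D-b_0E(u).
  $$
  If $D-b_0E(u)/\kappa$ were positive at some point, it would grow
  exponentially from there on. But $D\leq kh(\rho)$. So the lemma holds
  with $b=b_0/\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CE}}
Suppose that the theorem fails. Then there are $\sigma_i\to0$ and Floer
cylinders $u_i$ of periods $k_i$, all of whose slices have action within
$\sigma_i$ of $k_iA_*$, such that after a shift in $s$ and $t$ we have
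$$
u_i(0,\cdot)\subset U\quad\text{and}\quad u_i(0,0)\in\p U .
$$
Note that $E(u_i)\leq2\sigma_i$, and that the action of $u_i$ at
$-\infty$ is $k_iA(\rho_i)$ with $\rho_i\to r_*$.

Regard the $u_i$ as maps $\R^2\to W$. They all solve the same equation,
and their energies on any bounded set tend to zero. By (F1), a
subsequence converges to a solution independent of $s$. This is a
complete trajectory $\gamma\colon\R\to U$ of $X_H$ with
$\gamma(0)\in\p U$. By Lemma \ref{lem:level},
$$
0\leq\int_0^1\big(h(\rho_i)-H(u_i(0,t))\big)\,dt\leq2b\sigma_i .
$$
As $H$ is constant on $\gamma$, in the limit we get
$H\circ\gamma=h(r_*)$. Thus $\gamma$ lies on the level $r_*$, where the
flow of $H$ is the Reeb flow run with speed $T>0$. Since $r_1<r_*<r_2$,
the projection of $\gamma$ to $M$ traces a complete Reeb trajectory in
$V$ passing through a point of $\p V$. This contradicts the choice of
$V$. \qed

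\end{document}
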